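\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\E}{\mathsf{E}}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\DeclareMathOperator{\KL}{KL}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Bounds on Noisy Sorting Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In noisy sorting, $n$ elements must be ordered from comparisons that are each wrong with an unknown probability $p<1/2$. Wang, Ghaddar, Zhu, and Wang proved that every sorting rate below $\frac12(1-H(p))$ is achievable. We give a short proof of this theorem. The algorithm performs each insertion with a single multiplicative-weights loop and never estimates $p$. Its analysis consists of a one-line identity, Markov's inequality, and Chebyshev's inequality. The same argument achieves these rates with a predetermined number of queries, which improves their fixed-length bound. We also recover both of their converse theorems, through a short proof of the stronger converse of Gu and Xu.
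\end{abstract}

\section{Introduction}

Ordering $n$ elements takes $(1+o(1))n\log n$ reliable comparisons. If every answer is flipped independently with probability $p\in(0,1/2)$, the order of growth stays the same but the constant changes. Wang, Ghaddar, Zhu, and Wang~\cite{WGZW} measure this change by the \emph{sorting rate}
\[
R=\frac{n\log n}{\E[M]},
\]
where $M$ is the number of queries. Their main theorem states that every $R<\frac12(1-H(p))$ can be achieved with vanishing error probability by an algorithm that does not know $p$.

The constant has a natural explanation. An insertion needs $\log n$ bits to locate the new element, and about $\log n$ more to make the error probability $o(1/n)$. A comparison supplies $1-H(p)$ bits. The difficulty is to collect them at this speed when $p$ is unknown and no available comparison bisects the candidates exactly. In this paper, one choice of query handles both problems.

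\subsection{Related Work}

Feige, Raghavan, Peleg, and Upfal~\cite{FRPU} showed that $O(n\log n)$ noisy comparisons suffice. The sharper rates in~\cite{WGZW} come from insertion sort with the search algorithm of Burnashev and Zigangirov~\cite{BZ}. That algorithm adapts Horstein's median rule~\cite{Hor} to a finite list by choosing at random between the two comparisons next to the median. For known $p$, Gu and Xu~\cite{GX} determined the optimal rate, which exceeds $\frac12(1-H(p))$.

The work closest to ours is that of Dereniowski, {\L}ukasiewicz, and Uzna\'nski~\cite{DLU}, who give the simplest analysis we know of noisy searching with known $p$. We take from them the unnormalized weights and the idea of tracking the total weight of the wrong positions. Our Lemma~\ref{lem:cut} is a form of the randomized bisection of~\cite{BZ,DLU}.

Two other ingredients are classical. Summing likelihood ratios over an unknown parameter is the method of mixtures~\cite{Rob}. Stopping when a score crosses a fixed threshold is standard in variable-length coding~\cite{PPV}. A Horstein scheme for unknown noise was given by Shayevitz and Feder~\cite{SF} for channel coding, where the queries are not restricted to a finite list.

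\subsection{Main Contributions}

We keep a weight for every pair consisting of a position and a guess of the noise level. We observe that one query can balance all the guesses at once, so that the total weight of the wrong positions does not grow in expectation, whatever $p$ is. With a fixed stopping threshold, correctness then follows from Markov's inequality. The weights of the correct positions depend on the noise alone, so one application of Chebyshev's inequality bounds the length of the entire sort. Section~\ref{sec:compare} lists the steps of earlier proofs that become unnecessary.

The converse bound we prove is due to Gu and Xu~\cite{GX}; our contribution there is the short proof. No result of the cited papers is used in any of our proofs.

\subsection{Paper Organization and Notation}

Section~\ref{sec:form} gives the model and the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:end} concludes. The Appendix proves the three lemmas.

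Logarithms are to base $2$, $[n]=\{1,\dots,n\}$, and $H$ is the binary entropy function. We write
\[
I=1-H(p),\qquad D=(1-2p)\log\frac{1-p}{p},
\]
so $D$ is the divergence between $\mathrm{Bern}(p)$ and $\mathrm{Bern}(1-p)$. Asymptotic notation refers to $n\to\infty$ with $p$ and $R$ fixed.

\section{Problem Formulation and Main Results}\label{sec:form}

\subsection{Noisy Sorting Problem}

The elements $\theta_1,\dots,\theta_n$ satisfy $\theta_{\pi(1)}<\dots<\theta_{\pi(n)}$ for an unknown permutation $\pi$. A \emph{code} is an adaptive, possibly randomized algorithm that makes $M$ comparisons and outputs an estimate $\hat\Pi$. The $t$th answer is correct if $\xi_t=1$ and flipped if $\xi_t=-1$. The signs $\xi_1,\xi_2,\dots$ are i.i.d.\ with $\P\{\xi_t=-1\}=p$ and are independent of the code's own randomness.

\begin{definition}
A rate $R$ is \emph{achievable} if there are codes with $\E[M]\le n\log n/R$ for all large $n$ and $\max_\pi\P\{\hat\Pi\ne\pi\}\to0$. The supremum of these rates is the \emph{capacity} $C(p)$. Requiring $M$ to be predetermined gives the \emph{fixed-length capacity} $C_{\rm f}(p)$. Allowing only insertion sort with some noisy search routine gives $C_{\rm ins}(p)$.
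\end{definition}

This agrees with the definition in~\cite{WGZW}, since a code can be padded with dummy queries. Both $C_{\rm f}(p)$ and $C_{\rm ins}(p)$ are at most $C(p)$.

\subsection{Main Results}

\begin{theorem}[Achievability]\label{thm:ach}
There is one algorithm, given neither $p$ nor a rate, that satisfies, for every $p\in(0,1/2)$ and uniformly in $\pi$,
\[
\P\{\hat\Pi\neq\pi\}=o(1),\qquad \E[M]\le(2+o(1))\frac{n\log n}{1-H(p)}.
\]
Hence every $R<\frac12(1-H(p))$ is achievable.
\end{theorem}

\begin{theorem}[Achievability with fixed length]\label{thm:fix}
Every $R<\frac12(1-H(p))$ is achieved by a fixed-length code that is given $R$ but not $p$.
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
Even if $p$ is known, $C(p)\le(1/I+1/D)^{-1}$.
\end{theorem}

\begin{remark}
These statements imply all four main theorems of~\cite{WGZW}. Theorem~\ref{thm:ach} is their Theorem~1. Their Theorem~2 is the bound $C_{\rm f}(p)\ge\frac12\log(1/g)$ with $g=\frac12+\sqrt{p(1-p)}$. Theorem~\ref{thm:fix} strictly improves it, because Jensen's inequality gives $H(p)<2\log(\sqrt p+\sqrt{1-p})=1+\log g$. Their Theorems~3 and~4 are $C(p)\le I$ and $C_{\rm ins}(p)\le(1/I+1/D)^{-1}$, and both follow from Theorem~\ref{thm:conv}.
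\end{remark}

\subsection{Detour: Choosing a Query in Noisy Searching}

A list of $k\ge1$ elements has $k+1$ \emph{gaps}, numbered from left to right. A \emph{cut} $c\in\{0,\dots,k+1\}$ assigns to gap $j$ the sign
\[
s_j=-1\quad\text{if } j\le c,\qquad s_j=+1\quad\text{if } j>c.
\]
The cut is \emph{proper} if $1\le c\le k$. If the list is sorted and a new element belongs in gap $i$, then comparing it with the $c$th list element is a noisy observation of $s_i$.

\begin{lemma}\label{lem:cut}
For any positive numbers $d_1,\dots,d_{k+1}$, there is a distribution on proper cuts such that
\[
\E\Big[\sum_{j\ne i}s_is_jd_j\Big]\le0\qquad\text{for every } i\in[k+1].
\]
\end{lemma}

The distribution, constructed in the Appendix, is supported on the cuts next to a weighted median gap.

\section{Proof of Achievability Results}\label{sec:ach}

\subsection{Achievability: Variable-length Noisy Sorting Code}

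For $n\ge3$, set
\[
L=\lceil\log n\rceil,\qquad U=\Big\{\frac1L,\frac2L,\dots,\frac{L-1}{L}\Big\},\qquad B=n^2L^3.
\]
Each $u\in U$ is a guess for $\E[\xi_t]=1-2p$.

\begin{algo}\label{alg}
Start with the list $(\theta_1)$ and insert $x=\theta_2,\dots,\theta_n$ in turn, as follows.
\begin{enumerate}
\item Set $w(j,u)=1$ for every gap $j$ and every $u\in U$.
\item While all weights are below $B$, draw a cut $c$ from Lemma~\ref{lem:cut} with $d_j=\sum_{u\in U}u\,w(j,u)$, and compare $x$ with the $c$th list element. Put $y=+1$ if $x$ is reported to be larger and $y=-1$ otherwise. Update all weights by
\[
w(j,u)\gets(1+u\,y\,s_j)\,w(j,u).
\]
\item Insert $x$ in a gap $j$ that has $w(j,u)\ge B$ for some $u$.
\end{enumerate}
Output the final list. If more than $nL^2$ queries in total would be needed, abort and output any order.
\end{algo}

The weights stay positive, and they stay below $2B$ because an update multiplies them by less than $2$. If the current list is sorted and $x$ belongs in gap $i$, then the answer to the $t$th query is
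\begin{equation}\label{eq:y}
y=s_i\,\xi_t.
\end{equation}
Fix $\pi$, and let $\mathcal W$ be the event that some insertion produces an unsorted list. The next two lemmas bound the error probability and the number of queries.

\begin{lemma}\label{lem:err}
$\P(\mathcal W)\le 1/L^2$.
\end{lemma}

\begin{lemma}\label{lem:time}
Let $0<R<I/2$ and $m=\lfloor n\log n/R\rfloor$. Then $\P(\mathcal W^c\cap\{M\ge m\})=O(1/m)$, uniformly in $\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Take $R$ and $m$ as in Lemma~\ref{lem:time}. The event $\mathcal G=\mathcal W^c\cap\{M<m\}$ has probability $1-O(1/L^2)$. For large $n$ we have $m<nL^2$, so on $\mathcal G$ the algorithm does not abort and its output is correct. Since $M\le nL^2$ always,
\[
\E[M]\le m+nL^2\P(\mathcal G^c)=m+O(n).
\]
This holds for every $R<I/2$, and the algorithm does not depend on $R$.
\end{proof}

\subsection{Achievability: Fixed-length Noisy Sorting Code}

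\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Run Algorithm~\ref{alg} for exactly $m=\lfloor n\log n/R\rfloor$ queries. Pad with dummy queries if it finishes early, and output any order if it has not finished. For large $n$, the output is correct on $\mathcal G$.
\end{proof}

\subsection{Comparison with Existing Proofs}\label{sec:compare}

The proof of Theorem~\ref{thm:ach} in~\cite{WGZW} first estimates $p$ with an upward bias. It compares the resulting weights with the true posterior, bounds the drift of the log-odds in three cases, and controls the effect of the estimation error in each. It then applies a submartingale stopping lemma. Finally, it relabels the elements at random and uses Lehmer codes to justify a uniform prior at each insertion. The fixed-length theorem needs a second search algorithm with its own error bound. None of these steps occurs here.

For known $p$, a shorter route is to relabel at random and insert with the search of~\cite{DLU}. It uses $(\log n+\log(1/\delta)+3)/I$ expected queries to reach error probability $\delta$ for a uniformly placed target. That route still needs the uniform prior and Wald's identity. For unknown $p$, it would also need an estimate of $p$ and an analysis of the mismatch. The algorithm of~\cite{GX} calls the same search as a subroutine and adds pivoting and repair stages. Our achievability proof needs no prior, no estimate, and no expected stopping time of an individual search.

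\section{Proof of Converse Results}\label{sec:conv}

We use one standard inequality. If $P$ is a probability measure and $Q$ is a measure of total mass at most $1$ on a countable set, the log-sum inequality applied to $A$ and $A^c$ gives
\begin{equation}\label{eq:kl}
\KL(P\|Q)\ge P(A)\log\frac1{Q(A)}-1.
\end{equation}

Let the true order $\Pi$ be uniform, and consider a code with $\E[M]<\infty$ and error probability $\epsilon$. Call a query \emph{near} if its two elements have consecutive ranks, and \emph{far} otherwise. Write $M=M_{\rm near}+M_{\rm far}$. Charging close and distant pairs separately is the idea of~\cite{GX}, where it is carried out by a reduction to an auxiliary sorting problem. We show directly that, for $0<\eta<1/2$,
\begin{align}
D\,\E[M_{\rm near}]&\ge(n-1)\big((1-\epsilon)\log(n-1)-1\big),\label{eq:near}\\
\big(I-\log(1-2\eta)\big)\E[M_{\rm far}]&\ge(1-\epsilon)\log n!-1-(n-1)\log\frac1\eta.\label{eq:far}
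\end{align}
With $\epsilon=o(1)$ and $\eta=1/\log n$, these give $\E[M]\ge(1-o(1))(1/I+1/D)\,n\log n$, which proves Theorem~\ref{thm:conv}.

Both inequalities are affine in $\epsilon$ and the expected counts. By conditioning on the code's randomness, we may therefore assume that it is deterministic. Let $Y$ be the string of answers received before it halts, let $P_\pi$ be the law of $Y$ under $\pi$, and let $A=\{\hat\Pi=\Pi\}$. Each query is chosen independently of its own noise, and $\E[M]<\infty$. So for any function $f$, the expected sum of $f(\xi_t)$ over the queries in each class considered below is $\E[f(\xi_1)]$ times the expected number of those queries (Wald's identity).

\subsection{Converse: Near Queries}

Let $J$ be uniform on $[n-1]$ and independent of $(\Pi,Y)$. Write $\pi^j$ for $\pi$ with ranks $j$ and $j+1$ exchanged. Let $P$ be the law of $(\Pi,J,Y)$, and let
\[
Q(\pi,j,y)=\frac{P_{\pi^j}(y)}{n!\,(n-1)}.
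\]
Only queries on the exchanged pair contribute to $\log(P/Q)$. Each contributes $\xi_t\log\frac{1-p}p$, which has mean $D$. Hence $\KL(P\|Q)=D\,\E[M_{\rm near}]/(n-1)$. Substituting $\sigma=\pi^j$,
\[
Q(A)=\frac1{n!\,(n-1)}\sum_\sigma\sum_{j=1}^{n-1}P_\sigma\{\hat\Pi=\sigma^j\}\le\frac1{n-1},
\]
because $\sigma^1,\dots,\sigma^{n-1}$ are distinct. Now~\eqref{eq:kl} gives~\eqref{eq:near}.

\subsection{Converse: Far Queries}

Run the code against an oracle that ignores $\Pi$ and gives each unordered pair an independent type. Each of the two orientations of the pair has probability $\eta$, and an oriented pair is answered with noise $p$. With the remaining probability $1-2\eta$, the pair is answered by fair coin flips. Let $Q_0(y)$ be the probability that the code halts with answers $y$.

This probability is a product over pairs, and each factor is a sum over the three types. Fix $\pi$ and bound the factors from below. For the $n-1$ pairs consecutive in $\pi$, keep the term whose orientation agrees with $\pi$. For any other pair, queried $r$ times, the factor is at least $((1-2\eta)/2)^r$: keep the fair-coin term if $r\ge1$, and note that the factor is $1$ if $r=0$. The answer to query $t$ has probability $(1+(1-2p)\xi_t)/2$ under the true order, so
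\[
\log\frac{P_\Pi(Y)}{Q_0(Y)}\le(n-1)\log\frac1\eta+\sum_{t\text{ far}}\log\frac{1+(1-2p)\xi_t}{1-2\eta}.
\]
Each term of the sum has mean $I-\log(1-2\eta)$. Now let $P$ be the law of $(\Pi,Y)$ and let $Q(\pi,y)=Q_0(y)/n!$. The left side has expectation $\KL(P\|Q)$, and $Q(A)\le1/n!$. So~\eqref{eq:kl} gives~\eqref{eq:far}.\hfill$\square$

\section{Concluding Remarks}\label{sec:end}

For unknown $p$, we have shown that
\[
\tfrac12I\le C_{\rm f}(p)\le C(p)\le(1/I+1/D)^{-1}.
\]
The lower bound uses the value of $p$ only in the analysis, to select one point of the grid $U$. We have not tried to close the gap between the two bounds. The upper bound is attained for known $p$~\cite{GX}, and it would be interesting to attain it with an algorithm as short as Algorithm~\ref{alg}.

\appendix[Proof of Lemmas]

\subsection{Proof of Lemma~\ref{lem:cut}}

First allow all cuts. As $c$ goes from $0$ to $k+1$, the sum $\sum_js_jd_j$ goes from positive to negative. Some mixture of two consecutive cuts therefore has $\sum_jd_j\E[s_j]=0$. At most one sign is random under this mixture, so the signs are independent, and for every $i$,
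\[
\E\Big[\sum_{j\ne i}s_is_jd_j\Big]=\E[s_i]\sum_{j\ne i}d_j\E[s_j]=-d_i\,(\E[s_i])^2\le0.
\]
An improper cut makes all signs equal, and hence makes $\sum_{j\ne i}s_is_jd_j$ positive. So the cut is proper with positive probability, and conditioning on this event preserves the inequality for every $i$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:err}}

Condition on the history up to the start of an insertion into a sorted list, and let $i$ be the correct gap. Let
\[
V=\sum_{j\ne i}\sum_{u\in U}w(j,u)
\]
be the total wrong weight. Initially $V\le nL$. By~\eqref{eq:y}, query $t$ changes $V$ by
\[
\sum_{j\ne i}\sum_{u\in U}u\,y\,s_j\,w(j,u)=\xi_t\sum_{j\ne i}s_is_jd_j.
\]
The noise $\xi_t$ has mean $1-2p>0$ and is independent of the past and the cut. By Lemma~\ref{lem:cut}, the change has nonpositive mean given the past. Freeze $V$ when the insertion ends or aborts, which happens within $nL^2$ steps. Its final value then has mean at most $nL$.

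Choosing a wrong gap requires $V\ge B$. By Markov's inequality, this has probability at most $nL/B=1/(nL^2)$. Summing over the $n-1$ choices for the first wrong insertion proves the lemma.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:time}}

Let $u$ be a point of $U$ nearest to $1-2p$, and put
\[
S=\sum_{t=1}^m\log(1+u\,\xi_t).
\]
Since $u\to1-2p\in(0,1)$, the i.i.d.\ terms have variance $O(1)$, and their mean tends to $(1-p)\log(2(1-p))+p\log(2p)=I$. Thus
\[
\E[S]=(I/R+o(1))\,n\log n,\qquad \operatorname{Var}(S)=O(m).
\]

Suppose that $\mathcal W$ does not occur and $M\ge m$. By~\eqref{eq:y}, query $t$ multiplies the weight $w(i,u)$ of the currently correct gap $i$ by $1+u\,\xi_t$. So $2^S$ is a product of at most $n$ weights, one for each insertion in which one of the first $m$ queries is made. All weights are below $2B$, and hence
\[
S\le n\log(2B)=(2+o(1))\,n\log n.
\]
Because $I/R>2$, this is a deviation of $\Omega(m)$ below $\E[S]$. By Chebyshev's inequality, it has probability $O(1/m)$. The law of $S$ does not depend on $\pi$, so the bound is uniform.\hfill$\square$

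\end{document}
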